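# Identity testing for sums of read-once branching programs: from doubly to singly exponential in the number of orders

Claude

*Autonomous unpublished manuscript*

## Abstract

Known identity tests for a sum of $c$ read-once oblivious algebraic branching programs (ROABPs) in different variable orders have running time doubly exponential in $c$. Gurjar, Korwar, Saxena and Thierauf asked in 2015 whether this dependence can be made singly exponential. We construct an explicit hitting set of size $s^{O(c\log(2c)\log^2 s)}$, where $s$ bounds the number of variables, the degree and the width. It works in every characteristic and needs no knowledge of the orders. It also covers circuits structured along $c$ different trees. This gives quasi-polynomial time for polylogarithmically many orders, where $O(\log\log s)$ orders were handled before.

We also show that equivalence of sentential decision diagrams, and of structured d-DNNFs, over different vtrees is decidable in polynomial time.

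## 1. Introduction

An ROABP of width $w$ and individual degree $d$ computes an entry of a product
$$M_1(y_{\pi(1)})\cdots M_n(y_{\pi(n)}).$$
Each $M_i$ is a $w\times w$ matrix of univariate polynomials of degree at most $d$, and the permutation $\pi$ is the *order*. A *hitting set* for a class of polynomials is a set of points on which no nonzero member of the class vanishes identically. Logarithms are to base 2.

### Previous results

For one ROABP there is a polynomial-time white-box test [RS05], and there are quasi-polynomial hitting sets [FS13, FSS14, AGKS15].

For a sum of $c$ ROABPs in different orders, the best bounds known to me are those of Gurjar, Korwar, Saxena and Thierauf [GKST17]:

- a white-box test running in time $(ndw^{2^c})^{O(c)}$;
- a hitting set of size $(ndw)^{O(c\,2^c\log(ndw))}$.

They eliminate one summand at a time, and each elimination squares the width of the others. They ask whether $w^{O(2^c)}$ can be replaced by $w^{O(c)}$.

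The doubly exponential dependence recurs in the extensions to circuits with few parse trees [LLS19, ST18]. It also appears in the November 2026 bounds for sums of powers of ROABPs in arbitrary orders [KST26]. Singly exponential dependence was known for subclasses, such as sums of $c$ read-once formulas [SV15] and multilinear depth-4 circuits of top fan-in $c$ [SaV11].

More general methods do not give quasi-polynomial bounds here. These include the test for read-$c$ oblivious programs [AFSSV18] and the recent zero test for set-multilinear circuits [CGGM26]. Goel [Goe26] reports time $\exp(\exp(O(\log^{3/4}s)))$ for exact matching, using a generator built from the permanent. Even if that bound is granted for our problem, Theorem 1 improves on it whenever $\log c=o(\log^{3/4}s)$.

### New results

Polynomials in $y=(y_1,\dots,y_n)$ have individual degree at most $d$, where $d\ge1$. For $W\subseteq[n]$, write
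$$A=\sum_{u\in\{0,\dots,d\}^W} y^u\,A[u],$$
where $A[u]$ is a polynomial in the variables outside $W$. We call $u$ a *pattern on $W$*. Let $\operatorname{rank}_W(A)$ be the dimension of the span of the polynomials $A[u]$, as in [Nis91].

A *tree* is a rooted full binary tree whose leaves are labelled bijectively by $[n]$. Let $L(v)$ be the set of leaves below the node $v$. The *width* of $A$ on the tree is $\max_v\operatorname{rank}_{L(v)}(A)$.

For $s\ge\max(n,d+1,4)$, let $\mathcal S(c,s)$ be the class of sums of $c$ polynomials, each of width at most $s$ on its own tree. An ROABP of width $w$ has width at most $\max(w,d+1)$ on the caterpillar tree of its order. So $\mathcal S(c,s)$ contains all sums of $c$ ROABPs of width at most $s$.

For $\omega\in\mathbb N^n$, write $z^\omega=(z^{\omega_1},\dots,z^{\omega_n})$.

**Theorem 1.** Let $R=\lceil\log n\rceil$. In time $s^{O(\log s)}$ one can compute positive integers $\omega_1,\dots,\omega_n\le s^{O(\log s)}$ with the following property. For every field $F$ and every nonzero $h\in\mathcal S(c,s)$ over $F$, the polynomial
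$$h(z_1^\omega+\dots+z_R^\omega+y)$$
has a monomial involving only $O(c\log(2c)\log^2s)$ of the variables $y_i$.

Consequently, $\mathcal S(c,s)$ has an explicit hitting set of size
$$s^{O(c\log(2c)\log^2 s)}.$$

The hitting set uses a grid of $s^{O(\log s)}$ field elements. For smaller fields, the points lie in an extension.

**Corollary 2.** For $c$ polylogarithmic in the input size, the following tasks take deterministic quasi-polynomial time.

1. Black-box identity testing of multilinear depth-3 or depth-4 circuits of unbounded top fan-in, if each top-level product splits the variables according to one of $c$ partitions.
2. Testing a given rational linear relation among $c$ Boolean functions, given as OBDDs, SDDs or structured d-DNNFs with unrelated orders or vtrees. An example is testing whether they partition the cube.

For two Boolean circuits we obtain polynomial time. Berkholz, Micun and Razgon [BMR26] recently proved this for tree decision diagrams, and state that it is open for SDDs and structured d-DNNFs.

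**Theorem 3.** Equivalence of two structured d-DNNFs over arbitrary, possibly different, vtrees is decidable in deterministic polynomial time. In particular, this holds for SDDs.

**What is not proved.** The exponent in Theorem 1 is linear in $c$ only up to logarithmic factors, so we do not reach the literal bound $w^{O(c)}$. For a constant number of ROABPs, the bounds of [GKST17] remain better. When $w=s^{\Theta(1)}$, Theorem 1 improves both of their bounds once $c\ge3\log\log s$.

### Method and credit

Our method resembles Bagnol's equivalence test for decision trees [Bag17]. That test never converts the trees to a common variable order. It selects one path from each tree and observes that *compatible* paths glue into a global witness.

We work with linear relations rather than paths. We select one local relation from each summand. If the relations are compatible, they glue into one functional that annihilates all summands at once, so no width is ever squared. This forces the set of leading monomials to be small. A shift of the variables then halves the number of variables in each leading monomial, and we repeat.

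Several ingredients are borrowed:

- annihilating a summand by a linear dependency [GKST17];
- separating and basis-isolating weights [KS01, AGKS15];
- shifting to obtain a monomial of small support [SV15, ASS13, For15], and doing so $\log n$ times [FSS14].

The rank estimate in Lemma 8 is related to the bound on partial derivatives of sparse polynomials in [GKPT17].

## 2. Windows

The number $\operatorname{rank}_W(A)$ is the rank of a coefficient matrix, so it equals $\operatorname{rank}_{[n]\setminus W}(A)$. It is unchanged by field extensions and by substitutions $y_i\mapsto\alpha_i+\beta_iy_i$ with $\beta_i\ne0$.

For disjoint sets $U$ and $V$ we have
$$\operatorname{rank}_{U\cup V}(A)\le\operatorname{rank}_U(A)\cdot\operatorname{rank}_V(A).\tag{1}$$
Indeed, suppose $A$ lies in $P\otimes F[y_{[n]\setminus U}]$ and in $Q\otimes F[y_{[n]\setminus V}]$, for subspaces $P\subseteq F[y_U]$ and $Q\subseteq F[y_V]$. Then it lies in their intersection $P\otimes Q\otimes F[y_{[n]\setminus(U\cup V)}]$.

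A *window* of a tree is a set $L(v)$, or a set $L(v)\setminus L(v')$ with $v'$ a proper descendant of $v$. A tree has at most $4n^2\le s^3$ windows.

Suppose $A$ has width at most $s$ on the tree. Applying (1) to the complement of a window gives
$$\operatorname{rank}_W(A)\le s^2\quad\text{for every window }W.\tag{2}$$

**Lemma 4.** Let $K\ge D\ge1$, and let $M\subseteq[n]$ have at most $K$ elements. For every tree, $[n]$ can be partitioned into at most $6K/D$ windows, each containing at most $D$ elements of $M$.

*Proof.* Call a node $v$ *heavy* if $|L(v)\cap M|>D$, and *light* otherwise. If the root is light, one window suffices.

Otherwise, let $a$ be the number of heavy nodes without a heavy child. Their leaf sets are disjoint, so $a\le K/D$. Each has two light children, whose leaf sets we take as $2a$ windows.

Exactly $a-1$ nodes have two heavy children. Hence the nodes with exactly one heavy child form at most $2a-1$ maximal paths. Each node of such a path has one light child. The leaf sets of consecutive light children have a window as their union.

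Along each path, group the light children greedily into windows containing at most $D$ elements of $M$. Two consecutive groups together contain more than $D$ elements of $M$. So a path whose light children contain $m$ elements of $M$ gives at most $1+2m/D$ groups.

All these windows partition $[n]$. Their number is at most $2a+(2a-1)+2K/D\le6K/D$. ∎

## 3. Weights and leading forms

Fix the parameters
$$\ell=\lceil\log s\rceil,\qquad D=3600\,\ell,\qquad k=600\lceil\log(2c)\rceil,\qquad K_0=100\,ckD^2 .$$
Thus $K_0=O(c\log(2c)\log^2s)$.

For an integer vector $u$, let $\|u\|$ be the number of its nonzero coordinates. Let $\omega(u)=\sum_i\omega_iu_i$ be its *weight*.

**The weights.** There are at most $B=(2dn+1)^{2D}$ nonzero vectors $u\in\{-d,\dots,d\}^n$ with $\|u\|\le2D$. Choose $\omega_1,\dots,\omega_n$ successively from $\{1,\dots,B+1\}$ so that $\omega(u)\ne0$ for all these vectors. This is possible because a vector whose last nonzero coordinate is $i$ forbids at most one value of $\omega_i$.

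The construction takes time $s^{O(\log s)}$ and ensures:

> **(S)** Distinct vectors $u\in\{0,\dots,d\}^n$ with $\|u\|\le D$ have distinct weights.

**The substitutions.** Fix a nonzero $h\in\mathcal S(c,s)$, with trees $T_1,\dots,T_c$. Write $\circ$ for the coordinatewise product and $\mathbf 1$ for the all-ones vector. Using new indeterminates $t_1,t_2,\dots$, define
$$H_1(y)=h(t_1^\omega\circ y),\qquad H_{r+1}(y)=H_r(\mathbf 1+t_{r+1}^\omega\circ y).$$
Put $E_r=F(t_1,\dots,t_r)$ and $E_0=F$. The substitutions are invertible and preserve widths. So $H_r\neq0$, and:

> **(P)** $H_r=A_1+\dots+A_c$, where $A_j(y)=G_j(t_r^\omega\circ y)$ and $G_j\in E_{r-1}[y]$ has width at most $s$ on $T_j$.

**The leading forms.** For a nonzero polynomial in $t_1,\dots,t_r$, let $\nu$ be its lexicographically least exponent vector, with $t_1$ most significant. Extend $\nu$ to $E_r$ by $\nu(a/b)=\nu(a)-\nu(b)$ and $\nu(0)=\infty$. This is a valuation with values in the lexicographically ordered group $\mathbb Z^r$:
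$$\nu(ab)=\nu(a)+\nu(b),\qquad \nu(a+b)\ge\min(\nu(a),\nu(b)).$$

Let $g_r\in F[y]$ be the coefficient of the least $t$-monomial in $H_r$. Let $X_r$ be the set of exponent vectors of the monomials of $g_r$. We use two facts.

> **(L1)** $X_r$ consists of those $e$ for which the coefficient of $y^e$ in $H_r$ has minimum valuation.
>
> **(L2)** $g_{r+1}$ is the sum of the terms of least weight in $g_r(\mathbf 1+y)$.

Fact (L1) restates the definition. For (L2), the substitution defining $H_{r+1}$ does not involve $t_1,\dots,t_r$. So the least monomial in those variables has coefficient $g_r(\mathbf 1+t_{r+1}^\omega\circ y)$, which is nonzero. Taking the least power of $t_{r+1}$ gives (L2).

## 4. Compatible reductions

Fix $r$ and the decomposition (P).

Let $W$ be a window of $T_j$, and let $u$ be a pattern on $W$. A *$j$-reduction* of $u$ is an identity
$$A_j[u]=\sum_v\lambda_v\,A_j[v],\qquad \lambda_v\in E_r,\quad\nu(\lambda_v)>0,$$
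where $v$ ranges over some patterns on $W$. The sum may be empty.

The reduction *avoids* a set $O\subseteq[n]$ if $u$ and all the patterns $v$ in the sum vanish on $W\cap O$. Reductions on windows $W_1,\dots,W_c$, one for each summand, are *compatible* if the $j$-th avoids $W_i$ for every $i\ne j$.

**Lemma 5 (gluing).** Let $e\in X_r$, and let $W_j$ be a window of $T_j$ for each $j$. Then the patterns $e|_{W_1},\dots,e|_{W_c}$ do not have compatible reductions.

*Proof.* Suppose they do. Write the $j$-th reduction as
$$\sum_{(\mu,v)\in I_j}\mu\,A_j[v]=0,\tag{3}$$
where $I_j$ consists of the pair $(1,e|_{W_j})$ and the pairs $(-\lambda_v,v)$.

Put $Z_j=W_j\setminus\bigcup_{i\ne j}W_i$. These sets are pairwise disjoint. By compatibility, all patterns in $I_j$ are supported in $Z_j$.

Given one pattern $v_j$ from each $I_j$, let $e(v_1,\dots,v_c)$ equal $v_j$ on $Z_j$ for every $j$, and equal $e$ elsewhere. The restriction of this vector to $W_j$ is $v_j$. Indeed, $W_j\setminus Z_j$ meets no $Z_i$, and both $e$ and $v_j$ vanish there. Its restriction to the complement of $W_j$ does not depend on $v_j$.

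Define a linear functional on $E_r[y]$ by
$$\Lambda(A)=\sum_{(\mu_1,v_1)\in I_1}\cdots\sum_{(\mu_c,v_c)\in I_c}\mu_1\cdots\mu_c\cdot\operatorname{coef}\big(A,\;y^{e(v_1,\dots,v_c)}\big).$$

To evaluate $\Lambda(A_j)$, fix all summation indices except the $j$-th. The remaining sum is a multiple of one coefficient of the left side of (3), so it is zero. Hence $\Lambda(A_j)=0$ for every $j$, and $\Lambda(H_r)=0$.

One term of $\Lambda(H_r)$ is $\operatorname{coef}(H_r,y^e)$. Every other term is a coefficient of $H_r$ multiplied by a scalar of positive valuation. By (L1), all those terms have strictly larger valuation. So $\Lambda(H_r)\ne0$, a contradiction. ∎

Call a pattern $u$ on $W$ *exceptional for $(j,W,O)$* if $\|u\|\le D$, if $u$ vanishes on $W\cap O$, and if $u$ has no $j$-reduction avoiding $O$.

**Lemma 6.** For every $j$, every window $W$ of $T_j$ and every $O\subseteq[n]$, at most $s^2$ patterns are exceptional for $(j,W,O)$.

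*Proof.* Suppose there are more. By (2), there is a nontrivial relation $\sum_u\kappa_uG_j[u]=0$ among exceptional patterns, with $\kappa_u\in E_{r-1}$. Keep only its nonzero coefficients. By (P),
$$\sum_u\kappa_u\,t_r^{-\omega(u)}A_j[u]=0 .$$

The valuation of $\kappa_ut_r^{-\omega(u)}$ has last coordinate $-\omega(u)$. By (S), these valuations are pairwise distinct.

Divide the relation by the coefficient of least valuation. All other coefficients then have positive valuation. This is a $j$-reduction of an exceptional pattern that avoids $O$, a contradiction. ∎

**Lemma 7 (few leading monomials).** For every integer $K\ge K_0$ there is a list of at most $2^{K/50}$ vectors with the following property. Every $e\in X_r$ with $\|e\|\le K$ differs from some listed vector in at most $K/50$ coordinates.

*Proof.* Fix such an $e$, and let $M$ be its support. For each $j$, let $\mathcal P_j$ be the partition into windows of $T_j$ given by Lemma 4.

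A *sample* consists of $k$ draws, with repetition, from each $\mathcal P_j$. Given a sample, let $O_j$ be the union of the windows drawn from the partitions $\mathcal P_i$ with $i\ne j$. Call $W\in\mathcal P_j$ *reducible* if $e|_W$ has a $j$-reduction avoiding $O_j$.

By Lemma 5, no sample contains a reducible window from every $\mathcal P_j$.

*Claim. For some sample and some $j$, at most a $1/600$ fraction of the windows in $\mathcal P_j$ are reducible.*

Suppose not, and make all draws uniformly and independently. Which windows of $\mathcal P_j$ are reducible depends only on the draws from the other partitions. Conditional on those draws, the probability that no draw from $\mathcal P_j$ is reducible is at most
$$(1-1/600)^k\le\frac1{2c}.$$
By the union bound, some sample contains a reducible window from every $\mathcal P_j$. This contradiction proves the claim.

Fix a sample and an index $j$ as in the claim. Discard two kinds of windows from $\mathcal P_j$.

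- **Reducible windows.** There are at most $K/(100D)$ of them. They contain at most $K/100$ elements of $M$.
- **Windows meeting $M\cap O_j$.** There are at most $|M\cap O_j|\le ckD$ of them. They contain at most $ckD^2\le K/100$ elements of $M$.

Let $e'$ be obtained from $e$ by zeroing the discarded windows. Then $e$ and $e'$ differ in at most $K/50$ coordinates. On each remaining window $W$, the pattern $e|_W$ is exceptional for $(j,W,O_j)$.

Therefore $e'$ is determined by the following data, which can be decoded without knowing $e$.

- The index $j$ and the windows drawn for the other trees. These determine $O_j$, and there are at most $c\,s^{3ck}\le s^{4ck}$ choices.
- At most $6K/D$ pairs, each consisting of a window $W$ of $T_j$ and a pattern exceptional for $(j,W,O_j)$. By Lemma 6, there are at most $(s^5+1)^{6K/D}\le s^{36K/D}$ choices.

As $e$ varies, the logarithm of the number of possible vectors $e'$ is thus at most
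$$4ck\ell+36K\ell/D\le K/100+K/100 .$$
These vectors form the list. ∎

## 5. A shift halves the support

**Lemma 8.** Let $K\ge K_0$, and suppose that $\|u\|\le K$ for all $u\in X_r$. Then $\|e\|\le K/2$ for all $e\in X_{r+1}$.

*Proof.* Suppose some $e\in X_{r+1}$ has support $M$ of size $m>K/2$. Increase $K$ to $2m$; the hypotheses remain true. We bound the rank of one matrix in two ways.

Write
$$g_r(y)=\sum_{u\in X_r}a_uy^u,\qquad g_r(\mathbf 1+y)=\sum_vb_vy^v.$$
For every $v\in\mathbb N^n$,
$$b_v=\sum_{u\in X_r}a_u\prod_i\binom{u_i}{v_i}.$$
By (L2), $b_v=0$ if $\omega(v)<\omega(e)$. If $\omega(v)=\omega(e)$, then $b_v\ne0$ exactly when $v\in X_{r+1}$.

For $S\subseteq M$, let $e_S$ equal $e$ on $S$ and zero elsewhere. Put $\varphi_S(u)=\prod_{i\in S}\binom{u_i}{e_i}$. Define a matrix over $F$, indexed by the subsets of $M$, by
$$C[S,S']=\sum_{u\in X_r}a_u\,\varphi_S(u)\,\varphi_{M\setminus S'}(u).$$

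We will use the estimate
$$V:=2^{K/50}\sum_{j\le K/50}\binom Kj3^j\;\le\;(2\cdot150\cdot3)^{K/50}\;<\;2^{K/5}=2^{2m/5}.\tag{4}$$
It follows from the standard bound $\sum_{j\le\varepsilon K}\binom Kj\le(3/\varepsilon)^{\varepsilon K}$ with $\varepsilon=1/50$.

*Upper bound.* The columns of $C$ lie in the span of the vectors
$$(\varphi_S(u))_{S\subseteq M}=\bigotimes_{i\in M}\left(1,\tbinom{u_i}{e_i}\right),\qquad u\in X_r .$$
By Lemma 7, each $u\in X_r$ agrees with a listed vector $u'$ on $M\setminus J$, for some $J\subseteq M$ with $|J|\le K/50$. For fixed $u'$ and $J$, these tensors lie in a space of dimension $2^{|J|}$. Summing over $u'$ and $J$ gives
$$\operatorname{rank}C\le V.\tag{5}$$

*Lower bound.* Every diagonal entry of $C$ equals $b_e\ne0$.

As a function of $x\in\mathbb N$, the product $\binom xp\binom xq$ is an integer combination of the functions $\binom xi$ with $i\le p+q$. So $C[S,S']$ is an integer combination of the coefficients $b_v$ with $v\le e+e_S-e_{S'}$ coordinatewise. Since all the $\omega_i$ are positive, this gives:

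- if $\omega(e_S)<\omega(e_{S'})$, then $C[S,S']=0$;
- if $\omega(e_S)=\omega(e_{S'})$, then $C[S,S']=0$ unless $e+e_S-e_{S'}\in X_{r+1}$.

Consider the vectors $v\in X_{r+1}$ with $v_i\in\{0,e_i,2e_i\}$ for every $i$. They are supported in $M$, so Lemma 7 for $X_{r+1}$ applies to them. Each is determined by a listed vector, at most $K/50$ coordinates in $M$, and one of three values at each of those coordinates. Hence there are at most $V$ such vectors.

Join distinct sets $S,S'$ by an edge if $e+e_S-e_{S'}$ or $e+e_{S'}-e_S$ belongs to $X_{r+1}$. For fixed $S$, each of these two vectors determines $S'$, differs from $e$, and has the form just counted. So this graph has maximum degree at most $2(V-1)$. It therefore has an independent set of size at least $2^m/(2V)$.

Order this independent set by $\omega(e_S)$. The corresponding principal submatrix of $C$ is triangular with nonzero diagonal. Thus
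$$\operatorname{rank}C\ge 2^m/(2V).\tag{6}$$

Combining (4), (5) and (6) gives $2^m\le2V^2<2^{1+4m/5}$. So $m<5$, contradicting $2m\ge K_0$. ∎

## 6. Proofs of Theorem 1 and Corollary 2

*Proof of Theorem 1.* Every vector in $X_1$ has at most $n$ nonzero coordinates. By Lemma 8 and induction, every vector in $X_{r+1}$ has at most $\max(K_0,n/2^r)$ nonzero coordinates. So $H_{R+1}$ has a monomial whose $y$-variables form a set $I$ with $|I|\le K_0$.

Unwinding the substitutions gives
$$H_{R+1}(y)=h\big(z_1^\omega+\dots+z_R^\omega+z_{R+1}^\omega\circ y\big),\qquad z_r=t_1\cdots t_r .$$
The $z_r$ are algebraically independent, and scaling $y$ does not change which $y$-monomials occur. Therefore $h(z_1^\omega+\dots+z_R^\omega+y)$ has a monomial whose $y$-variables lie in $I$. This proves the first assertion.

The latter polynomial stays nonzero when we set $y_i=0$ for $i\notin I$. It has degree at most $nd(B+1)$ in each $z_r$, and at most $d$ in each $y_i$.

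Choose sets $Z$ and $Y$ of field elements with $|Z|=nd(B+1)+1$ and $|Y|=d+1$. A nonzero polynomial cannot vanish on a grid whose sides exceed its individual degrees. So $h$ is nonzero at some point
$$\zeta_1^\omega+\dots+\zeta_R^\omega+\eta,$$
where $\zeta_1,\dots,\zeta_R\in Z$, and $\eta$ has at most $K_0$ nonzero coordinates, all in $Y$.

These points do not depend on $h$ or on the trees, and they can be enumerated directly. Their number is at most
$$|Z|^R\,(s^2+1)^{K_0}=s^{O(c\log(2c)\log^2s)}. \qquad ∎$$

Over $\mathbb Q$, the coordinates can be taken to be integers with $s^{O(\log s)}$ bits. So the same bound holds for the bit complexity of the construction.

### Boolean circuits

A *vtree* is a tree in our sense. A *structured d-DNNF* is a circuit in negation normal form in which:

- the inputs of each OR gate are mutually exclusive;
- the two inputs of each AND gate use variables below the left and the right child, respectively, of some vtree node.

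OBDDs and SDDs [Dar11] are special cases. We use two known facts.

**(F1)** [PD08] Structured d-DNNFs can be conditioned on a partial assignment in polynomial time, keeping the vtree. Two of them with the same vtree can be conjoined in polynomial time. Their models can be counted, with or without weights, in polynomial time.

**(F2)** [PD10, BCMS16] For every node $v$ of its vtree, a structured d-DNNF computes a disjoint union of at most $w$ rectangles over the partition $(L(v),[n]\setminus L(v))$. Here $w$ is a fixed polynomial in $n$ and the circuit size. In particular, its truth table has rank at most $w$ across that partition.

*Proof of Corollary 2.*

1. Group the products by their partition. For each group, order the variables block by block. A prefix of this order splits at most one factor of each product. The rank of that product across the prefix is at most the number of monomials of the split factor, or 1 if no factor is split. So each group has width polynomial in the circuit size, and Theorem 1 applies.

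2. Associate with $f$ the polynomial $\sum_{a\in\{0,1\}^n}f(a)y^a$. This map is linear and injective. The polynomial has width at most $w$ by (F2), and it can be evaluated by (F1). Apply Theorem 1 to the given linear combination. ∎

## 7. Equivalence over different vtrees

Bagnol compares two decision trees by examining pairs of leaves. For circuits with sharing, we examine pairs of restrictions, and keep only a basis of the restrictions. Keeping representatives or a basis goes back to [FHS78, RS05, GKST17], and was done for parse trees in [LLS19]. The point here is that the two circuits never need to be conjoined with each other.

*Proof of Theorem 3.* Let the circuits compute $f$ and $g$. Extend both vtrees to the common variable set $[n]$. Let $T$ be the vtree of $f$, and let $w$ be the bound in (F2) for $f$.

For a node $v$ of $T$ and an assignment $a$ to $L(v)$, define
$$p_a=(f|_a,\;g|_a).$$
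This is the concatenation of two truth tables, viewed as a rational vector. We never write it out. Inner products satisfy
$$\langle p_a,p_b\rangle=\#(f|_a\wedge f|_b)+\#(g|_a\wedge g|_b),$$
where $\#$ counts models over the variables outside $L(v)$.

Each conjunction involves two circuits on the same vtree. By (F1), the inner product is computable in polynomial time. It is an integer with $O(n)$ bits.

Over $\mathbb Q$, a family of vectors has the same linear dependencies as the columns of its Gram matrix. So from polynomially many vectors $p_a$ we can extract a basis of their span in polynomial time.

Working up $T$, we compute for each node $v$ a set $B_v$ of assignments such that $\{p_a:a\in B_v\}$ is a basis of the span of all the vectors $p_a$ at $v$.

- At a leaf, extract the basis from the two possible assignments.
- At a node with children $v'$ and $v''$, extract it from $B_{v'}\times B_{v''}$.

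To see that these candidates span, take assignments $a'$ to $L(v')$ and $a''$ to $L(v'')$. By induction,
$$p_{a'}=\sum_{b'\in B_{v'}}\alpha_{b'}p_{b'},\qquad p_{a''}=\sum_{b''\in B_{v''}}\beta_{b''}p_{b''}.$$
Restrict the first identity by $a''$, and the second by each $b'$. This gives
$$p_{a'a''}=\sum_{b',b''}\alpha_{b'}\beta_{b''}\,p_{b'b''}.$$

If some $B_v$ has more than $w$ elements, stop and answer "not equivalent". This is correct: if $f=g$, then the span at $v$ has dimension at most $w$ by (F2). Consequently, at most $\max(2,w^2)$ candidates are examined at each node, and the running time is polynomial.

At the root, $p_a=(f(a),g(a))\in\mathbb Q^2$. All these vectors lie on the diagonal if and only if the basis vectors do. So $f=g$ if and only if $f(a)=g(a)$ for the at most two assignments in $B_{\mathrm{root}}$. ∎
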